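\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\UU{\mathbb{U}}
\def\EE{\mathbb{E}}
\def\II{\mathbb{I}}
\def\JA{\mathcal{J}_{\mathcal{A}}}
\def\cR{\mathcal{R}}
\def\cM{\mathcal{M}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\newcommand{\pf}[1][Proof]{\noindent\textbf{#1:} }
\newcommand{\fin}{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Average Control of Piecewise Deterministic Markov Processes with Unbounded Intensities, Controlled Flow and Impulses}
\author{Claude}
\date{Autonomous unpublished manuscript}
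\maketitle

\begin{abstract}
We study the long run average cost problem for piecewise deterministic Markov processes (PDMP's) when the controller acts on the flow, the jump rate and the transition measure, and may also apply impulses. Boundary jumps and state constraints are allowed. The action sets need not be compact, and the jump rate may vanish or be unbounded in the action. The first main result gives one feedback control that is optimal from every state at which the relative discounted value functions have a finite lower limit. This feedback is ordinary under a convexity condition that holds automatically when the flow is uncontrolled. The result contains the existence theorem of Costa and Dufour, and removes from it the lower bound on the jump rate and the non-explosion hypothesis. The second main result allows relative value functions that are unbounded from below. Examples show that the conditions on growth, convexity and boundary contact cannot be omitted.
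\end{abstract}

{\small
\noindent\textbf{Keywords:} piecewise deterministic Markov process, average cost, continuous and impulse control, unbounded jump rate, optimality inequality, vanishing discount

\noindent\textbf{AMS subject classification:} 93E20, 90C40, 60J25}

\section{Introduction}

The piecewise deterministic Markov processes (PDMP's) of Davis \cite{davis93} move along a flow and are interrupted by jumps. A jump is triggered by a state dependent rate $\lambda$ or by arrival at the boundary, and a kernel $Q$ gives the new position. Such a process can be steered continuously, through the flow, $\lambda$ and $Q$, or by impulses applied at times chosen by the controller.

\bigskip

For the discounted criterion, control of the flow is usually formulated with the piecewise open loop controls of Vermes \cite{vermes85}; see \cite{davis93,forwick04}. Dempster and Ye \cite{dempster95} combine it with impulses, and \cite{dhp16} obtains stationary optimal strategies with impulses and an uncontrolled flow.

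For the average criterion the basic existence result is due to Costa and Dufour \cite[Theorem 8.5]{cd10}; we use the numbering of the arXiv version. In that theorem the flow is uncontrolled, the action sets are compact and no strategy explodes. The supremum of $\lambda$ over the actions is locally integrable along the flow, and a lower bound on $\lambda$ keeps the mean times between jumps uniformly bounded. The discounted value functions $J_\alpha$ are assumed to satisfy, for small $\alpha>0$,
\begin{equation}\label{old}
\alpha J_\alpha(x_0)\le c_0,\qquad -K_h\le J_\alpha(x)-J_\alpha(x_0)\le \bar h(x)<\infty .
\end{equation}
The conclusion is that an ordinary feedback control is average optimal. In \cite{cd09} the constant $K_h$ is replaced by a Lyapunov function, under a geometric ergodicity hypothesis. In \cite{cd19} a Hamilton--Jacobi--Bellman inequality is obtained under continuity, compactness and non-explosion conditions. In both papers the control acts only on $\lambda$ and $Q$.

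\bigskip

The first main result of this paper, Theorem \ref{main}, extends \cite[Theorem 8.5]{cd10} in the following ways.
\begin{itemize}
\item No lower bound on the jump rate is assumed, and neither is non-explosion. If the optimal cost is positive, non-explosion of the optimal process is part of the conclusion.
\item The action sets need not be compact, and $\lambda(x,\cdot)$ may be unbounded at every state, provided that large rates have a superlinear cost. This covers, for instance, an intensity $a\in[0,\infty)$ bought at the price $a^2$.
\item The controller may act on the flow and apply impulses, in the presence of boundary jumps and state constraints.
\item The two-sided bound in (\ref{old}) is replaced by $\liminf_{\alpha\downarrow0}(J_\alpha(x)-\inf J_\alpha)<\infty$, and this is needed only at the initial state.
\end{itemize}
The optimal control is a feedback, and it is optimal among all history dependent relaxed strategies. It is ordinary when the flow is uncontrolled, and more generally under a convexity condition. The second main result, Theorem \ref{weighted}, replaces $K_h$ by a function in the same general model.

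\bigskip

Several earlier ideas are used. The normalization by $\inf J_\alpha$ is that of Sch\"al \cite{schal93}. The lower limit condition comes from the discrete-time work of Feinberg, Kasyanov and Zadoianchuk \cite{fkz12}; see also \cite{fkp24}, and \cite{zhang14} for possibly explosive pure jump processes with non-compact action sets. Fictitious jumps were used to dispense with a lower bound on $\lambda$ by Guo and Zhang \cite{gz20}, in a total cost problem. Our growth and convexity conditions are modelled on those of deterministic control \cite{cesari83}. The closed loop flow is obtained by Krylov's selection method \cite{krylov73}, in the deterministic form of Cardona and Kapitanski \cite{ck17}. Other work on average costs with controlled motion includes the convex fluid programs of \cite{bauerle01} and the stationary formulation of \cite{ks98}, in which the initial law is part of the solution.

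Unbounded intensities raise a difficulty that is absent from \cite{cd10}. Along a trajectory of finite expected cost the integrated rate may become infinite in finite time, and the state and the relative value may blow up at that time. Such trajectories arise as limits of regular ones, so they have to be admitted. One must then also show that the passage from a relaxed to an ordinary feedback does not let the process survive until the blow-up.

\bigskip

Section \ref{pre} describes the model. Feedback controls and the one-stage operator are defined in section \ref{oper}, and section \ref{conv} contains the compactness result. A feedback for the one-stage problem is constructed in section \ref{exist}. Section \ref{disc} treats the discounted problem and section \ref{vanish} contains the main results. Section \ref{examples} gives the counterexamples. The longer technical proofs are collected in the appendix.

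\section{Notation and assumptions}\label{pre}

The following notation is used.
\begin{itemize}
\item $Y$ is a Borel space and $\phi:Y\times\RR_+\to Y$ is a Borel map with $\phi(y,0)=y$ and $\phi(y,t+s)=\phi(\phi(y,t),s)$. A Borel function $\kappa:Y\to\RR_+$ is \emph{flow-integrable} if $\int_0^t\kappa(\phi(y,s))ds<\infty$ for all $y$ and $t$.
\item $S=Y\times\RR^d$ with $d\ge0$, and its points are written $x=(y,z)$. The state space $E$ is a nonempty Borel subset of $S$ with $\sigma$-compact sections $E_y\subset\RR^d$.
\item $\UU$ is a compact metric space, $a_0\in\UU$ is fixed, and $\mathcal P(\UU)$ is the set of probability measures on $\UU$ with the weak topology. For $v$ on $S\times\UU$ we put $v(x,\mu)=\int v(x,a)\mu(da)$. Products are formed before integrating in $a$, and $0\cdot\infty=0$.
\item ``Lsc'' means lower semicontinuous. ``Absolutely continuous'' means finite and absolutely continuous on compact subintervals.
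\item A Borel function $g:S\to[0,\infty]$ is \emph{normal} if it is lsc in $z$. A \emph{test function} is a bounded Borel function on $S$ that is continuous in $z$.
\end{itemize}

We often use the Arsenin--Kunugui theorem \cite[Theorem 18.18]{kechris95}:
\begin{itemize}
\item[(S)] Let $X$ be a Borel space, $Z$ a Polish space, and $P\subset X\times Z$ a Borel set with $\sigma$-compact sections $P_x$. Then the projection of $P$ on $X$ is Borel, and $P$ contains the graph of a Borel map defined on this projection.
\end{itemize}
Let $G$ be Borel on $P$ and lsc on each section. Applying (S) to its level sets shows that $x\mapsto\inf_{P_x}G(x,\cdot)$ is Borel, and that there is a Borel minimizer if the infimum is attained. In particular, a normal function $g$ is the increasing limit of the test functions $k\wedge\inf_{z'}\{g(y,z')+k|z-z'|\}$.

\bigskip

The data of the problem are the following Borel maps on $S\times\UU$: a velocity $b$ with values in $\RR^d$, a jump rate $\lambda$ with values in $\RR_+$, two stochastic kernels $Q$ and $Q_\partial$ carried by $E$, and two costs $f$ and $r$ with values in $[0,\infty]$.

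Between jumps $y$ follows $\phi$, $z$ moves with velocity $b$, and cost accrues at rate $f$. Spontaneous jumps have rate $\lambda$ and law $Q$. An \emph{intervention}, which represents either a boundary jump or an impulse, costs $r$ and has law $Q_\partial$. Constraints are expressed by infinite costs. We put $\UU(x)=\{a:f(x,a)<\infty\}$, and we set $b=0$ and $\lambda=0$ where $f=\infty$.

\begin{assumption}\label{A1}
For each $y$, the map $(z,a)\mapsto f(y,z,a)$ is lsc. On the set where it is finite, $b(y,\cdot,\cdot)$ and $\lambda Qg(y,\cdot,\cdot)$ are continuous for every test function $g$.
\end{assumption}

\begin{assumption}\label{A2}
For each $y$, the map $(t,z,a)\mapsto r(\phi(y,t),z,a)$ is lsc. On the set where it is finite, $(t,z,a)\mapsto Q_\partial g(\phi(y,t),z,a)$ is continuous for every test function $g$.
\end{assumption}

\begin{assumption}\label{A3}
a) For all $R,\eps>0$ there is a flow-integrable $\kappa$ such that
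\[
\lambda(x,a)+|b(x,a)|\le\kappa(y)+\eps f(x,a)\qquad\text{whenever }|z|\le R .
\]
b) There are a flow-integrable $\kappa_0$ and a constant $c>0$ such that
\[
\langle z,b(x,a)\rangle\le\bigl(\kappa_0(y)+cf(x,a)\bigr)(1+|z|^2).
\]
\end{assumption}

The next definition describes the controller's plan from one jump to the next.

\begin{definition}
An \emph{arc} from $x=(y,z)\in S$ is a triple $\Theta=(\theta,\zeta,\mu)$, where $\theta\in[0,\infty]$ and $\zeta$, $\mu$ are Borel maps from $[0,\theta)$ to $\RR^d$ and $\mathcal P(\UU)$. Writing $x_t=(\phi(y,t),\zeta_t)$, we require for $t<\theta$ that
\begin{equation}\label{ode}
\int_0^t(\lambda+|b|)(x_s,\mu_s)ds<\infty,\qquad \zeta_t=z+\int_0^tb(x_s,\mu_s)ds .
\end{equation}
Put $\Lambda_t=\int_0^t\lambda(x_s,\mu_s)ds$ for $t\le\theta$. The arc is \emph{closed} if $\theta<\infty$ and $\Lambda_\theta<\infty$. In that case (\ref{ode}) is also required for $t=\theta$, and it defines $x_\theta$. Otherwise the arc is \emph{open}. Its domain $\II$ is $[0,\theta]$ if it is closed and $[0,\theta)$ if it is open.

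The arc is \emph{feasible} if $\int_0^tf(x_s,\mu_s)ds<\infty$ for all $t\in\II$ and, when it is closed, $\inf_ar(x_\theta,a)<\infty$.
\end{definition}

A closed arc ends with an intervention, unless a spontaneous jump occurs first. On an open arc with $\theta<\infty$, a spontaneous jump occurs before $\theta$ almost surely. From every state there is the trivial arc, with $\theta=0$.

\begin{assumption}\label{A4}
Every feasible arc from a point of $E$ satisfies $x_t\in E$ for all $t<\theta$.
\end{assumption}

Assumptions \ref{A1}--\ref{A4} are in force except in section \ref{examples}. The last one is void for $E=S$, so they remain true when $E$ is replaced by $S$.

\bigskip

We identify controls $\mu$ that agree almost everywhere, and extend $(\zeta,\mu)$ by $(0,\delta_{a_0})$ after $\theta$. Then $(\zeta,\mu)$ belongs to the Polish space $L^0(\RR_+;\RR^d\times\mathcal P(\UU))$, whose elements have representatives that are jointly Borel in the element and in $t$. The conditions defining an arc are expressed by integrals of Borel functions. Hence the set $\mathcal K$ of pairs $(x,\Theta)$, with $\Theta$ an arc from $x$, is a Borel space, and $x_t$ and $\Lambda_t$ are Borel in $(x,\Theta,t)$.

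Put $T_0=0$ and $Z_0=x$. A \emph{strategy} $U$ from $x$ assigns to each history $(T_0,Z_0,\dots,T_n,Z_n)$, in a Borel way, an arc $\Theta$ from $Z_n$ and an action $e\in\UU$. Given the history, the pair $(T_{n+1}-T_n,Z_{n+1})$ has the law
\[
\one_{\{s<\theta\}}e^{-\Lambda_s}\lambda Q(x_s,\mu_s;dx')ds+\one_{\{\Theta\text{ closed}\}}e^{-\Lambda_\theta}\delta_\theta(ds)Q_\partial(x_\theta,e;dx').
\]
Any missing mass is assigned to $T_{n+1}=\infty$. For $T_n\le t<T_{n+1}$ the state is $X(t)=x_{t-T_n}$ and the cost rate is $f(x_{t-T_n},\mu_{t-T_n})$. If the arc is closed and $T_{n+1}-T_n=\theta$, the amount $r(x_\theta,e)$ is paid at $T_{n+1}$.

Let $C_m(t)$ be the cost incurred in $[0,t]$ on the first $m$ arcs, including their interventions, and let $C(t)=\lim_mC_m(t)$. Thus nothing is paid after $T_\infty=\lim_mT_m$. We put $X_m(t)=X(t)$ if $t<T_m$, and $X_m(t)=Z_m$ otherwise. The two criteria are
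\[
\mathcal A(U,x)=\limsup_{t\to\infty}\frac1t\EE^U_x[C(t)],\qquad
\mathcal D^\alpha(U,x)=\EE^U_x\Bigl[\int_{[0,\infty)}e^{-\alpha t}dC(t)\Bigr].
\]
Their infima over $U$ are denoted by $\JA(x)$ and $J_\alpha(x)$. By Tonelli's theorem,
\begin{equation}\label{abel}
\alpha\mathcal D^\alpha(U,x)=\alpha^2\int_0^\infty e^{-\alpha t}\EE^U_x[C(t)]dt,
\quad\text{and so}\quad\limsup_{\alpha\downarrow0}\alpha J_\alpha(x)\le\JA(x).
\end{equation}

\begin{remark}\rm
i) Compactness of $\UU$ does not restrict the action sets. Any Borel action space can be embedded in the Hilbert cube, with infinite costs outside it. The semicontinuity of $f$ then means that the sets $\{(z,a):|z|\le R,\ f(y,z,a)\le R\}$ are compact.

ii) For $d=0$, Assumption \ref{A1} asks for setwise continuity in the action and for no continuity in the state. For countable $Y$ it asks for weak continuity in $(z,a)$.

iii) Let $E=Y\times O$ with $O$ open. Suppose that $f$ is finite only for $z\in\overline O$, and $r$ only for $z\in\partial O$. Assumption \ref{A4} is then a transversality condition: a trajectory from $O$ cannot touch $\partial O$ and go on. Under it, interventions are exactly the compulsory boundary jumps of \cite{davis93}. Impulses are obtained by making $r$ finite at interior points as well.
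\end{remark}

\section{Feedback controls and discrete-time operators}\label{oper}

\subsection{Relaxed and ordinary feedbacks}

Let $\Theta$ be an arc from $x$ and $t\in\II$. The shift $[\Theta]_t=(\theta-t,\zeta_{t+\cdot},\mu_{t+\cdot})$ is an arc from $x_t$. Conversely, following $\Theta$ up to $t$ and then any arc from $x_t$ gives an arc from $x$.

\begin{definition}
A \emph{feedback} $\pi$ consists of Borel maps $u:S\to\mathcal P(\UU)$ and $u_\partial:S\to\UU$, and a Borel choice of an arc $\Theta(x)$ from each $x\in S$, such that along $\Theta(x)$
\[
\mu_t=u(x_t)\ \text{ for a.e. }t<\theta,\qquad [\Theta(x)]_t=\Theta(x_t)\ \text{ for all }t\in\II .
\]
It is \emph{ordinary} if every $u(x)$ is a Dirac measure. As a strategy, $\pi$ uses the arc $\Theta(Z_n)$ and, if that arc is closed, the action $e=u_\partial(x_\theta)$.
\end{definition}

Under a feedback the process is again a PDMP. Its flow $(x,t)\mapsto x_t$ has the semigroup property and solves $\dot z=b(x,u(x))$. Interventions occur exactly on entering the Borel set where $\Theta(x)$ is trivial. The closed loop equation may have several solutions, which is why the flow is part of the definition.

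Ordinary feedbacks will be obtained under the following condition, which is not a standing assumption.
\begin{itemize}
\item[(C)] Whenever $f(x,\mu)<\infty$, there is $\nu\in\mathcal P(\UU)$ carried by $\{a:b(x,a)=b(x,\mu)\}$ such that $\lambda Q(x,\nu;\cdot)=\lambda Q(x,\mu;\cdot)$ and $f(x,\nu)\le f(x,\mu)$.
\end{itemize}
If $b(x,\cdot)$ is constant on $\UU(x)$, then (C) holds with $\nu=\mu$. It also holds if $\UU(x)$ is a convex subset of a Euclidean space on which $b$ and $\lambda Q$ are affine and $f$ is convex.

\subsection{The one-stage operator}

Let $\alpha,\rho\in\RR_+$ and let $g$ be normal. Put $\cM g(x)=\inf_{a}[r+Q_\partial g](x,a)$ and, along an arc, $q_t=e^{-(1+\alpha)t-\Lambda_t}$. Define
\begin{align*}
V_\alpha(\rho,g)(x,\Theta)&=\int_0^\theta q_t\,[f+\lambda Qg+g-\rho](x_t,\mu_t)dt+\one_{\{\Theta\text{ closed}\}}\,q_\theta\,\cM g(x_\theta),\\
\cR_\alpha(\rho,g)(x)&=\inf\{V_\alpha(\rho,g)(x,\Theta):\Theta\text{ an arc from }x\}.
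\end{align*}
The factor $e^{-t}$ and the term $g(x_t)$ correspond to fictitious jumps of rate one that leave the state unchanged.

\begin{lemma}\label{elem}
\begin{enumerate}
\item[a)] $\cR_\alpha(\rho,g)\ge-\rho$, and $\cR_\alpha(\rho',g)\ge\cR_\alpha(\rho,g)-(\rho'-\rho)^+$.
\item[b)] Arcs with $V_\alpha(\rho,g)<\infty$ are feasible. If $g\le g'$ on $E$, then $\cR_\alpha(\rho,g)\le\cR_\alpha(\rho,g')$ on $E$.
\item[c)] For a constant $m\in\RR_+$, $\cR_\alpha(\rho,g+m)=m+\cR_\alpha(\rho+\alpha m,g)$.
\end{enumerate}
\end{lemma}
\pf Item a) follows from $\int_0^\theta q_tdt\le1$. For b), note that $q$ is bounded away from zero on $[0,t]$ for each $t\in\II$. Then use Assumption \ref{A4} and the fact that both kernels are carried by $E$. Item c) follows from the identity $\int_0^\theta q_t(1+\alpha+\lambda(x_t,\mu_t))dt+\one_{\{\Theta\text{ closed}\}}q_\theta=1$.
\fin

\section{Compactness and semicontinuity properties}\label{conv}

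The length $\theta$ of an arc does not behave continuously when the survival probability $e^{-\Lambda_t}$ can reach zero. We therefore give the arcs coordinates that are weighted by this probability.

Consider the countable family of functions $\varphi(z,a)$ formed by the constant $1$, the functions $\arctan z_i$, and a countable dense set of continuous functions of $a$. Let $F_1,F_2,\dots$ enumerate the functionals
\[
(x,\Theta)\mapsto\int_0^\theta e^{-kt-\Lambda_t}\varphi(\zeta_t,\mu_t)dt,\qquad k=1,2,\dots
\]
By uniqueness of moments in the variable $e^{-t}$, their values determine $\one_{\{t<\theta\}}e^{-\Lambda_t}\varphi(\zeta_t,\mu_t)$ for a.e.\ $t$. Hence they determine $\theta$, $\zeta$ and $\mu$.

An injective Borel map between Borel spaces has a Borel image and a Borel inverse \cite[Corollary 15.2]{kechris95}. So $(x,\Theta)\mapsto(x,(F_j(x,\Theta))_j)$ identifies $\mathcal K$ with a Borel subset of $S\times\RR^{\NN}$. Convergence of arcs will mean convergence of every $F_j$. The next result is proved in the appendix.

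\begin{proposition}\label{compact}
Let $y\in Y$, $z_n\to z$, $\alpha_n\to\alpha$ in $\RR_+$ and $\rho\in\RR_+$, and let $g_n\uparrow g$ be normal functions. Let $\Theta^n$ be arcs from $(y,z_n)$ with
\[
\ell=\liminf_{n\to\infty}V_{\alpha_n}(\rho,g_n)((y,z_n),\Theta^n)<\infty .
\]
Then a subsequence converges to an arc $\Theta$ from $(y,z)$ with $V_\alpha(\rho,g)((y,z),\Theta)\le\ell$. Moreover, for every normal $g$, the function $\cM g$ is Borel and has a Borel minimizer.
\end{proposition}

\begin{corollary}\label{stable}
For normal $g$, the function $\cR_\alpha(\rho,g)+\rho$ is normal. Where it is finite, the minimizing arcs form a nonempty compact set. With the notation of Proposition \ref{compact},
\begin{equation}\label{liminf}
\cR_\alpha(\rho,g)(y,z)\le\liminf_{n\to\infty}\cR_{\alpha_n}(\rho,g_n)(y,z_n).
\end{equation}
\end{corollary}
\pf Proposition \ref{compact}, applied to almost minimizing arcs, gives (\ref{liminf}) and in particular semicontinuity in $z$. It also shows that each Borel set $\{V_\alpha(\rho,g)\le\ell\}\subset\mathcal K$ has compact sections. So a finite infimum is attained, and $\{\cR_\alpha(\rho,g)\le\ell\}$ is the projection of that set. This projection is Borel by (S).
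\fin

\section{Existence of a feedback for the one-stage problem}\label{exist}

This section passes from the one-stage problem to an integro-differential inequality along a closed loop flow, and from that inequality to a bound on the cost. Both results are proved in the appendix.

\begin{definition}
Let $\pi$ be a feedback, and let $w:S\to(-\infty,\infty]$ be Borel and bounded from below. The pair $(w,\pi)$ satisfies the \emph{optimality inequality} $\mathrm{OI}(\alpha,\rho)$ on $E$ if the following holds for each $x\in E$ with $w(x)<\infty$. The arc $\Theta(x)$ is feasible, $t\mapsto w(x_t)$ is absolutely continuous on $\II$, and
\begin{align}
\frac d{dt}w(x_t)+[f+\lambda Qw-\lambda w](x_t,u(x_t))&\le\alpha w(x_t)+\rho&&\text{for a.e. }t<\theta,\label{oi1}\\
[r+Q_\partial w](x_\theta,u_\partial(x_\theta))&\le w(x_\theta)&&\text{if the arc is closed.}\label{oi2}
\end{align}
\end{definition}

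\begin{theorem}\label{synth}
Let $\alpha,\rho\in\RR_+$, let $g$ be normal, and suppose that $w=\cR_\alpha(\rho,g)$ satisfies $w\le g$ on $E$. Then there is a feedback $\pi$, ordinary if {\rm(C)} holds, such that $(w,\pi)$ satisfies $\mathrm{OI}(\alpha,\rho)$ on $E$.
\end{theorem}

\begin{proposition}\label{verif}
Let $(w,\pi)$ satisfy $\mathrm{OI}(\alpha,\rho)$ on $E$, with $\alpha\in\RR$ and $\rho\in\RR_+$. Let $x\in E$ and $w(x)<\infty$. Then almost surely all the arcs used are feasible and have a finite intervention cost, and $X_m(t)\in E$. For all $m$ and $t$,
\begin{equation}\label{dynkin}
\EE^\pi_x\Bigl[\int_{[0,t]}e^{-\alpha s}dC_m(s)-\rho\int_0^{t\wedge T_m}e^{-\alpha s}ds+e^{-\alpha(t\wedge T_m)}w(X_m(t))\Bigr]\le w(x).
\end{equation}
\end{proposition}

\section{The discounted optimality equation}\label{disc}

\begin{theorem}\label{discount}
For $\alpha>0$, the function $J_\alpha$ is normal and $J_\alpha=\cR_\alpha(0,J_\alpha)$. There is a feedback $\pi_\alpha$, ordinary if {\rm(C)} holds, such that $(J_\alpha,\pi_\alpha)$ satisfies $\mathrm{OI}(\alpha,0)$ on $S$ and $\mathcal D^\alpha(\pi_\alpha,\cdot)=J_\alpha$.
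\end{theorem}
\pf We use the previous results with $E=S$. Put $v_0=0$ and $v_{n+1}=\cR_\alpha(0,v_n)$. These functions are normal and increase to a normal function $v$. Monotonicity gives $v\le\cR_\alpha(0,v)$, and (\ref{liminf}) gives the reverse inequality. Theorem \ref{synth} provides a feedback $\pi_\alpha$ such that $(v,\pi_\alpha)$ satisfies $\mathrm{OI}(\alpha,0)$. Letting $m,t\to\infty$ in (\ref{dynkin}) gives $\mathcal D^\alpha(\pi_\alpha,\cdot)\le v$.

It remains to show that $v_n(x)\le\mathcal D^\alpha(U,x)$ for all $n$, $x$ and $U$. Assume this for some $n$, and let $(\Theta,e)$ be the first decision of $U$. Let $d_s(x')$ be the discounted cost of the strategy from $x'$ that $U$ prescribes after a first jump to $x'$ at time $s$. Then $d_s\ge v_n$, and $\mathcal D^\alpha(U,x)$ is the total mass of
\[
N(ds)=e^{-\alpha s-\Lambda_s}\Bigl\{\one_{\{s<\theta\}}[f+\lambda Qd_s](x_s,\mu_s)ds+\one_{\{\Theta\text{ closed}\}}[r+Q_\partial d_\theta](x_\theta,e)\delta_\theta(ds)\Bigr\}.
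\]
For $t<\theta$, let $U^t$ be the strategy from $x_t$ that starts with $([\Theta]_t,e)$ and, after a first jump at time $s$, continues as $U$ does after a first jump at time $t+s$. Then
\[
N([t,\infty))=e^{-\alpha t-\Lambda_t}\mathcal D^\alpha(U^t,x_t)\ge e^{-\alpha t-\Lambda_t}v_n(x_t).
\]
Integrating the identity $1=e^{-s}+\int_0^se^{-t}dt$ against $N$, we get
\[
\mathcal D^\alpha(U,x)=\int e^{-s}N(ds)+\int_0^\theta e^{-t}N([t,\infty))dt\ge V_\alpha(0,v_n)(x,\Theta)\ge v_{n+1}(x).
\]
This completes the induction.
\fin

Put $m_\alpha=\inf_{x\in E}J_\alpha(x)$. In \cite{fkz12,fkp24} the lower and upper limits of the analogue of $\alpha m_\alpha$ lead to two versions of the optimality inequality. Here the two limits always coincide.

\begin{proposition}\label{monotone}
As $\alpha\downarrow0$, $\alpha m_\alpha$ increases to a limit $\rho\in[0,\infty]$, and $\rho\le\JA(x)$ for all $x\in E$.
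\end{proposition}
\pf Let $0<\alpha'<\alpha$ with $m_{\alpha'}<\infty$, and put $w=J_{\alpha'}-(1-\alpha'/\alpha)m_{\alpha'}$. On $E$ we have $0\le\alpha'J_{\alpha'}\le\alpha w$. Subtracting a constant affects neither (\ref{oi2}) nor the left side of (\ref{oi1}). Hence $(w,\pi_{\alpha'})$ satisfies $\mathrm{OI}(\alpha,0)$ on $E$, and (\ref{dynkin}) gives $J_\alpha\le w$ on $E$. Taking infima, we obtain $\alpha m_\alpha\le\alpha'm_{\alpha'}$. The last assertion follows from (\ref{abel}).
\fin

\section{The vanishing discount approach}\label{vanish}

The limit argument is stated in a form that serves both main results.

\begin{proposition}\label{limit}
Let $\beta\in\RR_+$, and let $(v_\alpha)_{\alpha>0}$ be normal functions, nonincreasing in $\alpha$, with $v_\alpha\ge\cR_\alpha(\beta,v_\alpha)$. Put $n_\alpha=\inf_Ev_\alpha$, and suppose that $\varrho=\limsup_{\alpha\downarrow0}\alpha n_\alpha$ is finite. Then there is a pair $(w,\pi)$ satisfying $\mathrm{OI}(0,\varrho+\beta)$ on $E$, with $\pi$ ordinary if {\rm(C)} holds, such that
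\[
-\varrho-\beta\le w(y,z)\le\liminf_{\alpha\downarrow0,\ E_y\ni z'\to z}\bigl(v_\alpha(y,z')-n_\alpha\bigr),\qquad(y,z)\in E .
\]
The value $z'=z$ is allowed in the lower limit.
\end{proposition}
\pf The function $\alpha\mapsto n_\alpha$ is finite and monotone. With $\inf\emptyset=\infty$, define on $S$
\[
g_k(y,z)=k\wedge\inf\bigl\{v_\alpha(y,z')-n_\alpha+k|z-z'|:\ 0<\alpha<1/k,\ z'\in E_y\bigr\}.
\]
If $\alpha$ is a continuity point of $n_\cdot$ and $\alpha'\downarrow\alpha$, then $v_{\alpha'}\le v_\alpha$ and $n_{\alpha'}\to n_\alpha$. So the infimum is unchanged if $\alpha$ is restricted to the countable set formed by the rationals and the discontinuity points of $n_\cdot$. By (S), $g_k$ is Borel. It is also nonnegative, Lipschitz in $z$ and nondecreasing in $k$. Thus $g=\lim_kg_k$ is normal, and on $E$ it does not exceed the lower limit in the statement.

Put $w=\cR_0(\varrho+\beta,g)$. By Theorem \ref{synth} and Lemma \ref{elem} a), it suffices to prove that $w\le g$ on $E$. For $\alpha<1/k$ we have $g_k+n_\alpha\le v_\alpha$ on $E$. Lemma \ref{elem} therefore gives, on $E$,
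\begin{equation}\label{shifted}
v_\alpha-n_\alpha\ge\cR_\alpha(\beta+\alpha n_\alpha,g_k)\ge\cR_\alpha(\varrho+\beta,g_k)-(\alpha n_\alpha-\varrho)^+ .
\end{equation}
Let $(y,z)\in E$ with $g(y,z)<\infty$. For $k>g(y,z)$ choose $\alpha_k<1/k$ and $z_k\in E_y$ such that
\[
v_{\alpha_k}(y,z_k)-n_{\alpha_k}+k|z-z_k|\le g(y,z)+1/k .
\]
Then $z_k\to z$. Evaluating (\ref{shifted}) at $\alpha_k$ and $(y,z_k)$, and using (\ref{liminf}), we get $w(y,z)\le g(y,z)$.
\fin

Let $\rho$ be as in Proposition \ref{monotone}. If $\rho=\infty$, every strategy from a point of $E$ has infinite average cost. Otherwise define
\begin{equation}\label{defh}
h(y,z)=\liminf_{\alpha\downarrow0,\ E_y\ni z'\to z}\bigl(J_\alpha(y,z')-m_\alpha\bigr),\qquad(y,z)\in E .
\end{equation}
In particular $h(x)\le\liminf_{\alpha\downarrow0}(J_\alpha(x)-m_\alpha)$. We can now state the first main result.

\begin{theorem}\label{main}
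Suppose that Assumptions \ref{A1}--\ref{A4} hold and that $\rho<\infty$. There are a feedback $\hat\pi$, ordinary if {\rm(C)} holds, and a function $w$ with $-\rho\le w\le h$ on $E$, such that $(w,\hat\pi)$ satisfies $\mathrm{OI}(0,\rho)$ on $E$. For every $x\in E$ with $h(x)<\infty$:
\begin{enumerate}
\item[a)] $\EE^{\hat\pi}_x[C(t)]\le\rho t+\rho+h(x)$ for all $t\ge0$;
\item[b)] $\hat\pi$ is average optimal from $x$, and
\[
\rho=\JA(x)=\mathcal A(\hat\pi,x)=\lim_{\alpha\downarrow0}\alpha J_\alpha(x)=\lim_{t\to\infty}\frac1t\EE^{\hat\pi}_x[C(t)];
\]
\item[c)] if $\rho>0$, then $T_\infty=\infty$ almost surely under $\hat\pi$.
\end{enumerate}
\end{theorem}
\pf By Theorem \ref{discount}, Proposition \ref{limit} applies with $v_\alpha=J_\alpha$ and $\beta=0$. This gives $(w,\hat\pi)$. Letting $m\to\infty$ in (\ref{dynkin}), we obtain
\[
\EE^{\hat\pi}_x[C(t)]\le\rho\,\EE^{\hat\pi}_x[t\wedge T_\infty]+\rho+h(x),
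\]
which implies a). Together with Proposition \ref{monotone}, it also yields
\[
\rho\le\JA(x)\le\mathcal A(\hat\pi,x)\le\rho\,\mathbb P^{\hat\pi}_x(T_\infty=\infty).
\]
This proves c) and the optimality of $\hat\pi$. By a) and (\ref{abel}),
\[
\alpha m_\alpha\le\alpha J_\alpha(x)\le\alpha\mathcal D^\alpha(\hat\pi,x)\le\rho+\alpha(\rho+h(x)),
\]
so all these terms tend to $\rho$. Finally, Karamata's theorem \cite[XIII.5]{feller71} states that a measure $M$ on $\RR_+$ with $\alpha\int e^{-\alpha t}M(dt)\to\rho$ satisfies $M([0,t])/t\to\rho$. This gives the last equality in b).
\fin

The next corollary specializes the theorem to the model of \cite{cd10}. Assumptions 2.4, 2.7, 3.2 and 5.5 of that paper are not needed. They concern non-explosion, finiteness of $J_\alpha$, measurability of the relaxed action sets, and the lower bound on $\lambda$ with its integrability conditions.

\begin{corollary}\label{cor}
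Consider the model and the class of strategies of \cite{cd10}, under Assumptions 2.1--2.3, 2.5, 2.6 and 5.1--5.4 of that paper. If $\rho<\infty$, there is an ordinary feedback control strategy, in the sense of \cite{cd10}, that is average optimal with cost $\rho$ from every $x$ such that
\[
\liminf_{\alpha\downarrow0}\bigl(J_\alpha(x)-\inf\nolimits_EJ_\alpha\bigr)<\infty .
\]
Under (\ref{old}), $\rho$ is finite and this condition holds for all $x\in E$.
\end{corollary}
\pf In that model $E\subset\RR^n$ is open, and $t_*(x)$ is the time at which the flow reaches $\partial E$. Take $d=0$ and $Y=\overline E$, with the flow stopped on $\partial E$, and put $Q_\partial=Q$. Set $f(x,a)=\infty$ unless $x\in E$ and $a$ is admissible at $x$. Set $r(x,a)=\infty$ unless $x\in\partial E$ and $a$ is admissible at $x$.

The admissible sets are compact. On them the costs are lsc, $\lambda$ is continuous and $Q$ is setwise continuous. This gives Assumption \ref{A1}. It also gives Assumption \ref{A2}, because $r(\phi(x,t),a)$ is infinite for $t<t_*(x)$ and the state is constant for $t\ge t_*(x)$. Assumption \ref{A3} holds with $\kappa=\sup_a\lambda(\cdot,a)$, which is Borel by (S) and flow-integrable by \cite[Assumption 2.3]{cd10}. In particular every arc of finite length is closed. A feasible arc from $x\in E$ then has $\theta=t_*(x)$, which gives Assumption \ref{A4}. Condition (C) holds because $d=0$.

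Every strategy of \cite{cd10} is a strategy here, with the same cost. Conversely, let $(w,\pi)$ satisfy an optimality inequality, with $\pi$ ordinary. Use $u$ on $E$ and $u_\partial$ on $\partial E$, and replace inadmissible values by a fixed Borel selector. This defines a feedback control strategy of \cite{cd10}. By Proposition \ref{verif}, it has the same cost as $\pi$ from every $x\in E$ with $w(x)<\infty$.

By Theorem \ref{discount} the two definitions of $J_\alpha$ therefore agree, and Theorem \ref{main} gives the first assertion. Under (\ref{old}) we have $\rho\le c_0$ and $J_\alpha-m_\alpha\le\bar h+K_h$ for small $\alpha$.
\fin

We now replace the constant $K_h$ in (\ref{old}) by a function.

\begin{definition}\label{defW}
A finite normal function $W$ is a \emph{weight} if it has the following two properties.
\begin{enumerate}
\item[W1)] There are Borel maps $W_0:S\to\RR$ and $W_1:S\to\RR^d$ such that, along every feasible arc, $W(x_t)$ is absolutely continuous on $\II$ with derivative $W_0(x_t)+\langle W_1(x_t),\dot\zeta_t\rangle$. If the arc is open and $\theta<\infty$, then $e^{-\Lambda_t}W(x_t)\to0$ as $t\uparrow\theta$.
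\item[W2)] Put $\mathcal GW=W_0+\langle W_1,b\rangle+\lambda QW-\lambda W$. There are $\beta\in\RR_+$ and $\eta>0$ such that
\[
\tilde f:=f+\beta-\mathcal GW\ge\eta f,\qquad\tilde r:=r+W-Q_\partial W\ge\eta r,
\]
where $\tilde f=\infty$ if $f=\infty$ and $\tilde r=\infty$ if $r=\infty$. Moreover, $\tilde f$ and $\tilde r$ have the semicontinuity required of $f$ and $r$ in Assumptions \ref{A1} and \ref{A2}.
\end{enumerate}
\end{definition}

For a weight $W$ put $m^W_\alpha=\inf_E(J_\alpha+W)$ and $\rho^W=\limsup_{\alpha\downarrow0}\alpha m^W_\alpha$. By (\ref{abel}), $\rho^W\le\JA$ on $E$. If $\rho^W<\infty$, define $h^W$ by (\ref{defh}) with $J_\alpha+W-m^W_\alpha$ in place of $J_\alpha-m_\alpha$. Note that if (\ref{old}) holds with $W(x)$ in place of $K_h$, then $\rho^W\le c_0$ and $h^W\le\bar h+W$.

\begin{theorem}\label{weighted}
Let $W$ be a weight with $\rho^W<\infty$. There is a feedback $\hat\pi$, ordinary if {\rm(C)} holds, such that for all $x\in E$ and $t\ge0$
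\begin{equation}\label{wbound}
\EE^{\hat\pi}_x[C(t)]\le\rho^Wt+\rho^W+\beta+h^W(x)+\liminf_{m\to\infty}\EE^{\hat\pi}_x[W(X_m(t))].
\end{equation}
If $h^W(x)<\infty$ and the last term is $o(t)$, then $\rho^W=\JA(x)=\mathcal A(\hat\pi,x)$.
\end{theorem}
\pf We mark with a tilde the objects of the model with costs $(\tilde f,\tilde r)$. These costs are finite exactly where $(f,r)$ are. By W2), the new model satisfies Assumptions \ref{A1}--\ref{A4}. It also inherits (C), because $\mathcal GW(x,\mu)$ depends on $\mu$ only through $b(x,\mu)$ and $\lambda Q(x,\mu;\cdot)$.

We have $\tilde r+Q_\partial W=r+W$ and, a.e.\ along a feasible arc,
\[
[\tilde f+\lambda QW](x_t,\mu_t)=[f+\beta+\lambda W](x_t,\mu_t)-\frac d{dt}W(x_t).
\]
Integration by parts gives, for $\gamma\ge0$ and $t\in\II$,
\begin{multline}\label{parts}
\int_0^te^{-\gamma s-\Lambda_s}[\tilde f+\lambda QW+\gamma W](x_s,\mu_s)ds+e^{-\gamma t-\Lambda_t}W(x_t)\\
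=W(x)+\int_0^te^{-\gamma s-\Lambda_s}[f+\beta](x_s,\mu_s)ds .
\end{multline}
Take $\gamma=1+\alpha$. Put $t=\theta$ if the arc is closed, and let $t\uparrow\theta$ otherwise. Since $W\ge0$, we obtain
\[
\tilde V_\alpha(\beta,J_\alpha+W)(x,\Theta)\le W(x)+V_\alpha(0,J_\alpha)(x,\Theta).
\]
By Theorem \ref{discount}, $J_\alpha+W\ge\tilde\cR_\alpha(\beta,J_\alpha+W)$. Propositions \ref{limit} and \ref{verif}, applied to the new model, give a feedback $\hat\pi$. From any $x$ with $h^W(x)<\infty$ it almost surely uses only feasible arcs, and
\[
\EE^{\hat\pi}_x[\tilde C_m(t)]\le(\rho^W+\beta)\,\EE^{\hat\pi}_x[t\wedge T_m]+\rho^W+\beta+h^W(x).
\]
On the other hand,
\[
\EE^{\hat\pi}_x\bigl[\tilde C_m(t)+W(X_m(t))\bigr]=W(x)+\EE^{\hat\pi}_x\bigl[C_m(t)+\beta(t\wedge T_m)\bigr].
\]
Indeed, for a single feasible arc this is (\ref{parts}) with $\gamma=0$. When $t\ge\theta$, one also uses $\tilde r+Q_\partial W=r+W$ if the arc is closed, and the last part of W1) if it is open. The general case follows by conditioning successively on the jumps, all terms being nonnegative.

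Combining the last two displays and letting $m\to\infty$ gives (\ref{wbound}). The final assertion follows because $\rho^W\le\JA(x)$.
\fin

\begin{remark}\rm
Suppose that $\mathcal GW\le\beta-c'W$ where $f<\infty$, for some $c'>0$, and that $Q_\partial W\le W$ where $r<\infty$. The proof of (\ref{dynkin}), with $\alpha=-c'$ and the costs omitted, then gives $\EE^{\hat\pi}_x[W(X(t));t<T_m]\le W(x)+\beta/c'$ whenever $h^W(x)<\infty$. So the last term of (\ref{wbound}) is bounded in $t$ as soon as
\[
\liminf_{m\to\infty}\EE^{\hat\pi}_x[W(Z_m);T_m<\infty]<\infty .
\]
The drift and ergodicity hypotheses of \cite{cd09} imply these inequalities for the multiples of the Lyapunov function used there. In that model these multiples are weights if $QW$ is continuous in the action.
\end{remark}

\section{The role of the assumptions}\label{examples}

One might hope for an ordinary optimal feedback with no growth, convexity or transversality condition. The first three examples show that this is false in each respect, even when $J_\alpha-m_\alpha$ is uniformly bounded. Throughout, $\phi(y,t)=y$. Unless stated otherwise, $E=S$ and $r=\infty$.

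\begin{example}\rm
\emph{Assumption \ref{A3} a) with a single value of $\eps$ is not enough.}
Let $Y=\{0,1\}$, $d=0$ and $\UU=[0,\infty]$. At $0$ the cost rate is zero and the process jumps to $1$ at rate one. At $1$ the cost rate is $2+a$ and, for $a<\infty$, the process jumps to $0$ at rate $a$. Then $\lambda\le1+f$ and $J_\alpha(0)\le J_\alpha(1)\le3+J_\alpha(0)$.

A feedback of finite cost uses a finite mean rate $a$ at the state $1$, and its average cost is $(2+a)/(1+a)$. This is strictly decreasing in $a$, so no feedback is optimal.
\end{example}

\begin{example}\rm
\emph{Without {\rm(C)} there may be no ordinary optimal feedback.}
Let $Y$ be a point, $d=1$, $\UU=\{-1,1\}$, $b=a$, $\lambda=1$, $Q=\delta_0$ and $f=1\wedge|z|$. Then $0\le J_\alpha\le1$ and $\JA=0$. A feedback of finite cost has average cost $\int_0^\infty e^{-t}(1\wedge|\zeta_t|)dt$, where $\zeta$ is its trajectory from $0$. This vanishes only if $\zeta\equiv0$, which forces $u(0)=\frac12(\delta_{-1}+\delta_1)$.
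\end{example}

\begin{example}\rm
\emph{Compulsory boundary jumps need Assumption \ref{A4}.}
Let $Y$ be a point, $E=(0,2)$, $\UU=[-1,1]$ and $Q=Q_\partial=\delta_1$. On $[0,2]$ let $b=a$, $\lambda=1$ and $f=z$. Let $r=0$ on $\{0,2\}$, and let the costs be infinite elsewhere. Only Assumption \ref{A4} fails. Make the boundary jumps compulsory by admitting only arcs that end at their first contact with $\{0,2\}$.

At time $t$ after the latest spontaneous jump, the state is positive and at least $(1-t)^+$. Under a feedback the process regenerates at the spontaneous jumps. Its average cost is therefore strictly larger than $\int_0^1e^{-t}(1-t)dt=e^{-1}$. Moving left at full speed and stopping at $\eps$ costs at most $e^{-1}+\eps$. So no feedback is optimal.

The same comparison shows that $L_\alpha\le J_\alpha\le L_\alpha+2$ on $E$. Here $L_\alpha$ is the expected discounted cost of the lower bound $(1-t)^+$, counted from the first spontaneous jump.
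\end{example}

\begin{example}\rm
\emph{No rate of divergence of $J_\alpha-m_\alpha$ can be allowed.}
We adapt a classical example; see \cite[Chapter V]{ross83}. Let $\omega(\alpha)\to\infty$ as $\alpha\downarrow0$, and choose $\alpha_n\downarrow0$ such that $\omega\ge n+1$ on $(0,\alpha_n]$. Let $Y=\{1,2,\dots\}$ and $d=0$. At $n$ one may stay at cost rate $\alpha_{n+1}$, or move to $n+1$ with jump rate one and cost rate one.

For $\alpha_{n+1}<\alpha\le\alpha_n$ we have $0\le J_\alpha\le n+\alpha_{n+1}/\alpha\le\omega(\alpha)$ everywhere. Assumptions \ref{A1}--\ref{A4} and (C) hold, and $\JA=0$. Yet every ordinary feedback has a positive average cost.
\end{example}

\section{Appendix}

\subsection{Proofs for section \ref{conv}}

We need three elementary facts.

\medskip
\noindent(F1) If $G\ge0$ is lsc, and $G'\ge0$ is lsc on the set $\{G<\infty\}$, then $G+G'$ is lsc everywhere. At a point where $G=\infty$ this follows from $G+G'\ge G$. At any other point only sequences in $\{G<\infty\}$ matter.

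\medskip
\noindent(F2) Let $g$ be normal. Approximate it from below by nonnegative test functions and use (F1). This shows that $f+\lambda Qg$ is lsc in $(z,a)$, and that $[r+Q_\partial g](\phi(y,t),z,a)$ is lsc in $(t,z,a)$. Since $\UU$ is compact, $\cM g(\phi(y,t),z)$ is lsc in $(t,z)$, and $\cM g_n\uparrow\cM g$ when normal functions $g_n$ increase to $g$. By (S), $\cM g$ is Borel and has a Borel minimizer.

\medskip
\noindent(F3) Every sequence of Borel maps $\mu^n:\RR_+\to\mathcal P(\UU)$ has a subsequence converging to some $\mu$ in the Young topology \cite[Chapter IV]{warga72}. This means that $\int_0^TG(t,\mu^n_t)dt\to\int_0^TG(t,\mu_t)dt$ for all $T$ and all bounded Borel $G$ that are continuous in $a$. Suppose also that $\zeta^n\to\zeta$ uniformly on $[0,T]$, within a closed ball $B$. Then
\[
\int_0^TG(t,\zeta_t,\mu_t)dt\le\liminf_{n\to\infty}\int_0^TG(t,\zeta^n_t,\mu^n_t)dt
\]
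for every Borel $G:[0,T]\times B\times\UU\to[0,\infty]$ that is lsc in $(z,a)$. Indeed, the integrals converge when $G$ is bounded and uniformly Lipschitz in $(z,a)$. A general $G$ is the increasing limit of its truncated Lipschitz regularizations, which are Borel by (S).

\bigskip

\pf[Proof of Proposition \ref{compact}]
The assertion about $\cM g$ is contained in (F2). Pass to a subsequence along which the costs are finite and tend to $\ell$. Put $p^n_t=\exp(-\Lambda^n_{t\wedge\theta_n})$, a continuous nonincreasing function on $\RR_+$. For each $T$ there is a constant $c_T$, nondecreasing in $T$, such that
\[
\int_0^{T\wedge\theta_n}p^n_tf(x^n_t,\mu^n_t)dt\le c_T\qquad\text{for all }n.
\]

\noindent\underline{Step 1: estimates.}
Fix $T$ and $\eta\in(0,1)$. Let $s_n=T\wedge\theta_n\wedge\inf\{t:p^n_t\le\eta\}$, which lies in the domain of $\Theta^n$. Then
\begin{equation}\label{fbound}
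\int_0^{s_n}f(x^n_t,\mu^n_t)dt\le c_T/\eta .
\end{equation}
By Assumption \ref{A3} b),
\[
\frac d{dt}\log(1+|\zeta^n_t|^2)\le2\kappa_0(\phi(y,t))+2cf(x^n_t,\mu^n_t).
\]
So $|\zeta^n|\le R$ on $[0,s_n]$, with $R$ independent of $n$. For $\eps>0$, Assumption \ref{A3} a) then gives
\[
|\zeta^n_t-\zeta^n_s|+\Lambda^n_t-\Lambda^n_s\le\int_s^t\kappa(\phi(y,s'))ds'+\eps c_T/\eta,\qquad0\le s\le t\le s_n .
\]
Since $\eps$ is arbitrary, the functions $\zeta^n_{t\wedge s_n}$ and $p^n_t\vee\eta=\exp(-\Lambda^n_{t\wedge s_n})$ are equicontinuous on $[0,T]$. Since $\eta$ is arbitrary, so are the functions $p^n$.

\medskip
\noindent\underline{Step 2: the limit arc.}
Along a subsequence, $\theta_n\to\bar\theta$ in $[0,\infty]$, $p^n\to p$ locally uniformly, and $\mu^n\to\mu$ in the Young topology. Let $\sigma=\inf\{t:p_t=0\}\in(0,\infty]$. If $T<\sigma$ and $\eta<p_T$, then $s_n=T\wedge\theta_n$ for large $n$. So, along a further subsequence, $\zeta^n_{t\wedge\theta_n}$ converges locally uniformly on $[0,\sigma)$ to a continuous function $\zeta_t$. Put $\theta=\bar\theta\wedge\sigma$ and $\Theta=(\theta,\zeta,\mu)$.

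Fix $T<\theta$ and $\eta<p_T$. By (\ref{fbound}) and (F3), $\int_0^Tf(x_t,\mu_t)dt\le c_T/\eta$. Let $v$ be one of the functions $\pm\lambda$, $\pm b_i$, and take $\kappa$ from Assumption \ref{A3} a). On $\{|z|\le R\}$ the function
\[
v+\kappa+2\eps f=\eps f+(v+\kappa+\eps f)
\]
is nonnegative, and it is lsc in $(z,a)$ by (F1). Hence (F3) gives
\[
\int_0^Tv(x_t,\mu_t)dt\le\liminf_{n\to\infty}\int_0^Tv(x^n_t,\mu^n_t)dt+2\eps c_T/\eta .
\]
Letting $\eps\downarrow0$ and using both signs, we see that the integrals of $\lambda$ and $b$ converge. Thus (\ref{ode}) holds and $p_t=e^{-\Lambda_t}$ for $t<\theta$. There are two cases.
\begin{itemize}
\item If $\bar\theta<\sigma$, then $\theta<\infty$ and $p_\theta>0$. The bound on $\int_0^Tf$ is uniform in $T<\theta$, and $\zeta$ is bounded on $[0,\theta]$. So (\ref{ode}) holds at $t=\theta$, and $\Theta$ is a closed arc. Moreover $p^n_{\theta_n}\to p_\theta$. Hence $\Theta^n$ is closed for large $n$, and $\zeta^n_{\theta_n}\to\zeta_\theta$.
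\item If $\bar\theta\ge\sigma$, then $\theta=\infty$ or $\Lambda_\theta=\infty$. So $\Theta$ is an open arc.
\end{itemize}
In both cases
\begin{equation}\label{pconv}
\one_{\{t<\theta_n\}}p^n_t\longrightarrow\one_{\{t<\theta\}}p_t\qquad\text{for all }t\ne\bar\theta .
\end{equation}

\noindent\underline{Step 3: convergence.}
Consider one of the functionals $F_j$, with integrand $\varphi$. For $T<\theta$ its part over $[0,T]$ converges, by the uniform convergence of $p^n$ and by (F3) applied to $e^{-kt}p_t(\|\varphi\|_\infty\pm\varphi)$. By (\ref{pconv}), the upper limit of the absolute value of the remaining part is at most $\|\varphi\|_\infty\int_T^\theta e^{-t}dt$. This tends to zero as $T\uparrow\theta$; if $\theta=0$, take $T=0$. Hence $\Theta^n\to\Theta$.

Put $q^n_t=e^{-(1+\alpha_n)t}p^n_t$. By (\ref{pconv}) and dominated convergence, $\int_0^{\theta_n}q^n_tdt\to\int_0^\theta q_tdt$. This handles the term containing $\rho$. For $T<\theta$ we have $q^n/q\to1$ uniformly on $[0,T]$. So (F2) and (F3) give, for each $j$,
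\[
\liminf_{n\to\infty}\int_0^{\theta_n}q^n_t[f+\lambda Qg_n+g_n](x^n_t,\mu^n_t)dt\ge\int_0^Tq_t[f+\lambda Qg_j+g_j](x_t,\mu_t)dt .
\]
If $\Theta$ is closed, (F2) also gives $\liminf_nq^n_{\theta_n}\cM g_n(x^n_{\theta_n})\ge q_\theta\cM g_j(x_\theta)$. If it is open, we discard the terminal terms, which are nonnegative. Adding these inequalities, and letting $j\to\infty$ and $T\uparrow\theta$, we obtain $V_\alpha(\rho,g)((y,z),\Theta)\le\ell$.
\fin

\subsection{Proofs for section \ref{exist}}

\pf[Proof of Theorem \ref{synth}]
Write $F_0=V_\alpha(\rho,g)$, and let $u_\partial$ be a Borel minimizer for $\cM g$.

\medskip
\noindent\underline{Step 1: the closed loop flow.}
If $w(x)=\infty$, let $\Theta(x)$ be the trivial arc. Otherwise let $\Gamma_0(x)$ be the set of minimizers of $F_0$, and let $\Gamma_j(x)$ be the set of minimizers of $F_j$ in $\Gamma_{j-1}(x)$. By Corollary \ref{stable} and (S), these sets are nonempty and compact, and they have Borel graphs. Since the $F_j$ separate arcs, their intersection consists of a single arc $\Theta(x)$. It is Borel in $x$ by (S), and it is the unique arc from $x$ that minimizes $(F_0,F_1,\dots)$ in the lexicographic order.

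Let $w(x)<\infty$, $\Theta=\Theta(x)$ and $t\in\II$. Then $F_0(x_t,[\Theta]_t)<\infty$, so $w(x_t)<\infty$. Follow $\Theta$ up to $t$ and then an arc $\Theta'$ from $x_t$. On the resulting arc, $F_j$ has the value
\[
A_j+B_jF_j(x_t,\Theta'),\qquad j\ge0,
\]
where $A_j\in\RR$ and $B_j>0$ do not depend on $\Theta'$. The choice $\Theta'=[\Theta]_t$ gives back $\Theta$. So $[\Theta]_t$ is the lexicographic minimizer from $x_t$, that is, $[\Theta(x)]_t=\Theta(x_t)$.

Let $\mu$ be the control of $\Theta(x)$. Define $\bar u(x)=\lim_nn\int_0^{1/n}\mu_sds$ if this limit exists in $\mathcal P(\UU)$, and $\bar u(x)=\delta_{a_0}$ otherwise. This map is Borel. By the shift property and Lebesgue's differentiation theorem,
\[
\bar u(x_t)=\lim_{n\to\infty}n\int_t^{t+1/n}\mu_sds=\mu_t\qquad\text{for a.e. }t<\theta .
\]
So $\bar u$, $u_\partial$ and $\Theta(\cdot)$ form a feedback.

\medskip
\noindent\underline{Step 2: the inequality.}
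Let $w(x)<\infty$. The arc $\Theta(x)$ is feasible, and by Step 1
\[
w(x)=\int_0^tq_s[f+\lambda Qg+g-\rho](x_s,\bar u(x_s))ds+q_tw(x_t),\qquad t\in\II .
\]
Hence $w(x_t)$ is absolutely continuous on $\II$. With $H(x,a)=[f+\lambda Qg-\lambda w](x,a)$, differentiation gives, for a.e.\ $t$,
\begin{equation}\label{diff}
\frac d{dt}w(x_t)+H(x_t,\bar u(x_t))+g(x_t)-w(x_t)=\alpha w(x_t)+\rho .
\end{equation}
If the arc is closed, then $\Theta(x_\theta)$ is trivial, and so $w(x_\theta)=\cM g(x_\theta)$. Now let $x\in E$. Then $x_t\in E$ for $t<\theta$. Since $w\le g$ on $E$, we obtain (\ref{oi1}) and (\ref{oi2}). This proves the theorem, except for the assertion about ordinary feedbacks.

\medskip
\noindent\underline{Step 3: an ordinary selector.}
Assume (C). Let $S_0$ be the Borel set where $w(x)$ and $[f+\lambda Qg](x,\bar u(x))$ are finite. For $x\in S_0$ consider
\[
\{a\in\UU(x):\ b(x,a)=b(x,\bar u(x)),\ H(x,a)\le H(x,\bar u(x))\}.
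\]
This set is nonempty, because the measure $\nu$ given by (C) satisfies $H(x,\nu)\le H(x,\bar u(x))$. It is $\sigma$-compact, because $b(x,\cdot)$ is continuous and $H(x,\cdot)$ is lsc on each compact set $\{f(x,\cdot)\le k\}$. By (S) it has a Borel selector $u$. We put $u=a_0$ outside $S_0$.

Let $w(x)<\infty$. Along $\Theta(x)$ we have $x_t\in S_0$ for a.e.\ $t$. So $\dot\zeta_t=b(x_t,u(x_t))$ a.e., and (\ref{diff}) holds with $u$ in place of $\bar u$ and $\le$ in place of $=$. It remains to check that $(\theta,\zeta,u(x_\cdot))$ is a feasible arc with the same domain $\II$. The shift property and (\ref{oi1})--(\ref{oi2}) then follow as before.

\medskip
\noindent\underline{Step 4: the domain is preserved.}
Consider a time interval on which $\zeta$ is bounded and $w(x_t)\le M$, with $M>0$. On it, Assumption \ref{A3} a) with $\eps=1/(2M)$ gives
\begin{equation}\label{absorb}
\tfrac12f(x_t,a)\le H(x_t,a)+M\kappa(\phi(y,t)),\qquad a\in\UU(x_t).
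\end{equation}
This applies to every compact subinterval of $\II$, and $H(x_t,\bar u(x_t))$ is integrable there. Hence $f(x_t,u(x_t))$ is integrable there, and so is $(\lambda+|b|)(x_t,u(x_t))$. This settles the cases where $\Theta(x)$ is closed or $\theta=\infty$.

Suppose now that $\theta<\infty$ and $\Lambda_\theta=\infty$. Put $\Lambda'_t=\int_0^t\lambda(x_s,u(x_s))ds$. We must show that $\Lambda'_\theta=\infty$, so assume the contrary. Then $q'_t=e^{-(1+\alpha)t-\Lambda'_t}$ is bounded away from zero on $[0,\theta)$. Multiply the inequality of Step 3 by $q'_t$ and integrate. Since $g\ge0$, we get
\[
q'_tw(x_t)+\int_0^tq'_sf(x_s,u(x_s))ds\le w(x)+\rho,\qquad t<\theta .
\]
As $w\ge-\rho$, the function $w(x_t)$ is bounded on $[0,\theta)$, and $f(x_t,u(x_t))$ is integrable there. By Assumption \ref{A3} b), $\zeta$ is bounded as well. So (\ref{absorb}) holds on the whole of $[0,\theta)$.

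By (\ref{diff}), the integrals $\int_0^tH(x_s,\bar u(x_s))ds$ are bounded from above for $t<\theta$. Then (\ref{absorb}) shows that $f(x_t,\bar u(x_t))$ is integrable on $[0,\theta)$. Assumption \ref{A3} a) now gives $\Lambda_\theta<\infty$, a contradiction.
\fin

\pf[Proof of Proposition \ref{verif}]
Denote the left side of (\ref{dynkin}) by $\Phi_m(t,x)$, so that $\Phi_0(t,x)=w(x)$. Along $\Theta(x)$ put $k_s=e^{-\alpha s-\Lambda_s}$. Multiplying (\ref{oi1}) by $k_s$ and integrating, we get
\[
\int_0^{t'}k_s[f-\rho+\lambda Qw](x_s,u(x_s))ds+k_{t'}w(x_{t'})\le w(x),\qquad t'\in\II .
\]
If $t<\theta$, take $t'=t$. If $t\ge\theta$ and the arc is closed, take $t'=\theta$ and use (\ref{oi2}). If $t\ge\theta$ and the arc is open, let $t'\uparrow\theta$. In that case $k_{t'}\to0$, and the term $k_{t'}w(x_{t'})$ can be dropped in the limit because $w$ is bounded from below.

In each case the result is $\Phi_1(t,x)\le w(x)$. In particular $w(Z_1)<\infty$ almost surely on $\{T_1<\infty\}$. Since $Z_1\in E$, the argument can be repeated after every jump. With Assumption \ref{A4} and (\ref{oi2}), this proves the almost sure assertions.

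Finally, condition on $(T_1,Z_1)$. This shows that $\Phi_{m+1}(t,x)$ is obtained from the expression for $\Phi_1(t,x)$ by replacing $w(Z_1)$ with $\Phi_m(t-T_1,Z_1)$ on $\{T_1\le t\}$. So (\ref{dynkin}) follows by induction on $m$.
\fin

\end{document}
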